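# A short proof that almost all graphs have quadratic bootstrap running time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabian, Morris and Szabó proved that for $H=G(k,p)$ the maximum running time of $H$-bootstrap percolation jumps from bounded to quadratic around $p=\log k/k$. We give a short, self-contained proof. We build a host graph that maps homomorphically onto $H$, and show by a union bound that the identity is the only homomorphism from $H$ minus an edge to $H$. This locates every copy of $H$ minus an edge in the host.

## 1. Introduction

Let $H$ be a graph on $k$ vertices. In each round, the *$H$-process* adds to the current graph every non-edge that completes a new copy of $H$. Let $M_H(n)$ be the largest number of rounds before the process stops, over all starting graphs on $n$ vertices. Clearly $M_H(n)\le\binom n2$. Logarithms are natural, and "whp" means with probability tending to $1$ as $k\to\infty$.

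We prove the main theorem of Fabian, Morris and Szabó [6, Theorem 1.1] in a slightly stronger form. Their version of (b) assumes $p=\omega(\log k/k)$ and concludes that $M_H(n)=\Omega(n^2)$.

**Theorem 1.** *Let $H=G(k,p)$.*

*(a) If $p=o(\log k/k)$, then whp $M_H(n)\le3$ for all $n\ge2k$.*

*(b) If $2700\log k/k\le p\le1$, then whp $M_H(n)\ge n^2/(72k^3)$ for all $n\ge8k^2$.*

Part (b) follows from a deterministic statement. A map $f:V(H)\to V(H)$ *breaks* an edge $xy$ if $f(x)f(y)$ is not an edge; this includes the case $f(x)=f(y)$. Call $H$ *strongly rigid* if every map other than the identity breaks at least two edges.

**Theorem 2.** *Let $H$ have $k\ge6$ vertices. Then $M_H(n)\ge n^2/(72k^3)$ for all $n\ge8k^2$ in each of the following cases.*

- *Rigid case: $H$ is strongly rigid and 4-connected, and $V(H)$ splits into two sets that induce 2-connected graphs.*
- *Dense case: $\delta(H)>3k/4$.*

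### Previous work

Bollobás, Przykucki, Riordan and Sahasrabudhe [4] and Matzke [9] obtained lower bounds for cliques from chains of copies of $H$, each copy triggering the next. Balogh, Kronenberg, Pokrovskiy and Szabó [1] proved that $M_{K_k}(n)=\Theta(n^2)$ for $k\ge6$. The dense case of Theorem 2 is the first part of [6, Theorem 1.2].

The only earlier proof of the random graph theorem that I know is the one in [6]; its method is surveyed in [7]. It has three parts:

- a theory of proper chains, proper collections of chains, and the linking of a collection into one chain (Sections 4 and 5 there);
- an analysis of ladder chains, which locates the copies of $H$ minus an edge by a five-stage argument for dense $H$, and by a separate four-stage argument, using three edge-distribution estimates, for random $H$ (Section 6 there);
- the theorem of Kim, Sudakov and Vu [8] on the asymmetry of random graphs, which is quoted.

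### What is new

We glue copies of $H$ so that each vertex plays the same role in every copy containing it. The host graph then maps homomorphically onto $H$, and strong rigidity forces every copy of $H$ minus an edge to respect these roles. One union bound (Lemma 5) thus replaces both the edge-distribution analysis and the Kim–Sudakov–Vu theorem. A single connectivity argument finishes the rigid and dense cases together. There is only one chain, so nothing has to be linked.

The whole proof is in Sections 2–4. It quotes only Turán's theorem and the inequalities of Chernoff and Chebyshev.

Sections 5 and 6 contain two by-products that are not needed for Theorem 1. The first lowers $2700$ to $1+\varepsilon$, which was expected but left open in [6, Section 10.1]. The second reproves the almost quadratic bounds in [6, Theorems 1.2 and 1.4].

### Borrowed ideas

Winding one chain around two necklaces of different lengths is the idea used for $K_6$ in [1]. From [6] I take the splitting of a general $H$ into two parts, the use of a minimum bisection for dense $H$, the case distinction at $p=4/5$, and the isolated-edge argument for (a). Homomorphisms from $H$ minus an edge to a random $H$ were studied by Bonato and Prałat [5], who showed that for a large range of $p$ they are whp all onto. See also [10] on random graphs that are cores. We use no result from these papers.

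## 2. Two elementary lemmas

A *near-copy* is a subgraph isomorphic to $H-g$ for some edge $g$ of $H$. A graph is *stable* if the $H$-process adds nothing to it. A process started from a subgraph of a stable graph stays inside that graph.

**Lemma 3.** *Let $G$ be a spanning subgraph of a stable graph $\Gamma$. Let $C_t$ ($t\in\mathbb Z_T$, $T\ge4$) be vertex sets, called cells, and let $e_t\subseteq C_t\cap C_{t+1}$ be edges of $\Gamma$. Suppose that:*

*(i) every near-copy in $\Gamma$ lies in a cell;*

*(ii) if an edge of $\Gamma$ not in $G$ lies in both $C_s$ and $C_t$, then $s-t\in\{0,\pm1\}$;*

*(iii) for every $t$, the graph $G[C_t]$ contains no near-copy, but $G[C_t]+e_{t-1}+e_t$ contains a copy of $H$.*

*Then the process on $G+e_0$ lasts at least $T/2-1$ rounds.*

*Proof.* Call a cell *hot* if it contains an edge of the current graph that is not in $G$. By (iii), no $e_t$ is in $G$, and once $e_{t-1}$ is present, $e_t$ is present a round later. So all cells are hot at the end.

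At the start only $C_0$ and $C_1$ are hot, by (ii). Each new edge lies in $\Gamma$ and completes a near-copy. By (i) and (iii), it therefore lies in a cell that was already hot. By (ii), it can heat only the two neighbours of that cell. So after $\tau$ rounds the hot cells are among $C_{-\tau},\dots,C_{\tau+1}$, and the process cannot end before $2\tau+2\ge T$. ∎

Sets $S_1,\dots,S_q$ form a *$d$-row* if consecutive sets share at most $d$ elements and non-consecutive sets are disjoint.

**Lemma 4.** *If $F$ is $(d+1)$-connected and each edge of $F$ lies in a member of a $d$-row, then $V(F)$ lies in one member.*

*Proof.* Take $s$ minimal with $V(F)\subseteq S_1\cup\dots\cup S_s$. Some vertex $x$ of $F$ lies in $S_s$ and in no earlier set. If $F$ had a vertex $y\notin S_s$, then $S_{s-1}\cap S_s$ would separate $x$ from $y$. ∎

## 3. Proof of Theorem 2

### Preparation

In the dense case we first note that, for each edge $g$,

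$$\text{every set of at least }\lfloor k/2\rfloor\text{ vertices induces a connected subgraph of }H-g.\tag{1}$$

Otherwise such a set splits into parts $X,Y$, with $1\le|X|\le|Y|$, joined by at most one edge of $H$. If $|X|\ge2$, some vertex of $X$ has at least $|Y|\ge(k-1)/4$ non-neighbours. If $|X|=1$, its vertex has at least $\lfloor k/2\rfloor-2\ge k/4-1$ non-neighbours. Both are impossible, since each vertex is non-adjacent to fewer than $k/4-1$ other vertices.

So in both cases every near-copy is 3-connected. Choose a partition $V(H)=U\cup W$ and a graph $J\supseteq H$ on $V(H)$ as follows.

- In the rigid case, take the given partition and $J=H$.
- In the dense case, take $|U|=\lfloor k/2\rfloor$ with as few edges of $H$ between $U$ and $W$ as possible, and let $J$ be complete.

The graph $J$ is stable. In the rigid case this is because a new copy of $H$ would give a map breaking exactly one edge.

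Let $c$ be the number of edges of $H$ between $U$ and $W$. Two of them, say $uw$ and $u'w'$ with $u,u'\in U$, are disjoint. Otherwise they would form a star whose centre is a cut vertex of $H$.

### The construction

For an integer $m\ge1$ put
$$a=4km,\qquad b=4k(m+1),\qquad T=\operatorname{lcm}(a,b)=4km(m+1).$$

Take disjoint copies $U_i$ ($i\in\mathbb Z_a$) of the set $U$, called *beads*. Glue $U_i$ to $U_{i+1}$ by identifying their copies of $u$ if $i$ is even, and their copies of $u'$ if $i$ is odd. Call the resulting necklace $L$. In the same way, form a disjoint necklace $R$ from beads $W_j$ ($j\in\mathbb Z_b$), gluing at $w$ for even $j$ and at $w'$ for odd $j$. Only copies of the same vertex are identified, so each $x\in L\cup R$ has a well-defined *label* $\lambda(x)\in V(H)$.

The cells are
$$C_t=U_{t\bmod a}\cup W_{t\bmod b}\qquad(t\in\mathbb Z_T).$$
The pair $e_t=C_t\cap C_{t+1}$ is labelled $uw$ for even $t$ and $u'w'$ for odd $t$.

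Define $\Gamma$ on $L\cup R$ by joining two vertices if they share a cell and their labels are adjacent in $J$. Then **$\lambda$ is a homomorphism from $\Gamma$ to $J$, and it is an isomorphism on each cell.** We call edges between $L$ and $R$ *crossing*.

We need one arithmetic fact:

$$\text{if }s\equiv t+i\pmod a\text{ and }s\equiv t+j\pmod b\text{ with }|i|,|j|\le k,\text{ then }s\equiv t+i\pmod T.\tag{2}$$

Indeed, $i\equiv j\pmod{4k}$, so $i=j$.

### Step 1. Near-copies split correctly

*For every near-copy $F$ in $\Gamma$, the subgraphs $F_L$ and $F_R$ that it induces in $L$ and $R$ are non-empty and connected, and $F$ has at least $c-1$ crossing edges.*

In the rigid case, compose the embedding $H-g\to\Gamma$ with $\lambda$. The resulting map breaks at most one edge, so it is the identity. Thus $U$ is embedded in $L$ and $W$ in $R$. The claim follows because $H[U]$ and $H[W]$ are 2-connected.

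In the dense case, suppose that $F_L$ has more than $|U|$ vertices. By (1) it is 2-connected. It meets at most $2k<a$ beads, and after we discard a bead that it misses, the others form a 1-row. Lemma 4 puts $F_L$ inside one bead, which is too small. Likewise, $F_R$ has at most $|W|$ vertices.

Hence $F_L$ and $F_R$ have exactly $|U|$ and $|W|$ vertices. They are connected by (1), and the minimality of $c$ gives at least $c-1$ crossing edges.

### Step 2. Every near-copy lies in a cell

Let $F$ be a near-copy in $\Gamma$, and let $C_t$ contain one of its crossing edges. The graph $F_L$ is connected and has fewer than $k$ vertices. Each of its edges lies in a bead, and each bead meets only its two neighbours. So every bead of $L$ that meets $F$ is $U_{t+i}$ for some $|i|\le k$. Likewise, every bead of $R$ that meets $F$ is $W_{t+j}$ for some $|j|\le k$.

Therefore every non-crossing edge of $F$ lies in one of $C_{t-k},\dots,C_{t+k}$. By (2), so does every crossing edge. These cells form a 2-row, since $2k+1<a<b$. As $F$ is 3-connected, Lemma 4 puts it in one cell.

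### Step 3. The process is slow

Obtain $G$ from $\Gamma$ by deleting all crossing edges except those labelled by an edge of $H-uw-u'w'$. We check the hypotheses of Lemma 3.

- Step 2 is (i). It also shows that $\Gamma$ is stable, since each cell induces the stable graph $J$.
- Every deleted edge is crossing. If two cells share a crossing edge, their beads intersect in both necklaces. So (2), with $|i|,|j|\le1$, gives (ii).
- The graph $G[C_t]$ has only $c-2$ crossing edges, so by Step 1 it contains no near-copy. Adding $e_{t-1}$ and $e_t$ restores a copy of $H$. This is (iii).

So the process on $G+e_0$ lasts at least $T/2-1\ge2km^2$ rounds. It uses at most $bk=4k^2(m+1)$ vertices.

Given $n\ge8k^2$, take $m$ maximal with $4k^2(m+1)\le n$. Then $m\ge1$ and $n<4k^2(m+2)\le12k^2m$. Pad the graph with isolated vertices, which lie in no near-copy. We obtain $M_H(n)\ge2km^2\ge n^2/(72k^3)$. ∎

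## 4. Proof of Theorem 1

Throughout this section $k$ is large.

**Lemma 5.** *If $2700\log k/k\le p\le4/5$, then whp $H=G(k,p)$ is strongly rigid.*

*Proof.* Put $r=5$ if $p\le k^{-1/2}$, and $r=\lceil10\log k\rceil$ otherwise. In both cases $pk/r\ge540\log k$. Call $H$ *typical* if it has no $K_{r+1}$ and its maximum degree is at most $5k/6$. The expected number of copies of $K_{r+1}$ is at most $(kp^{r/2})^{r+1}=o(1)$. Together with Chernoff's inequality, this shows that $H$ is typical whp.

Fix a map $f$ whose set $X$ of non-fixed vertices has size $\ell\ge1$. Let $P$ be the set of pairs $xy$ of distinct vertices with $\{f(x),f(y)\}\ne\{x,y\}$. Call $xy\in P$ *forbidden* if $f(x)f(y)$ is not an edge of $H$. So $f$ breaks every forbidden pair that is an edge.

*A typical $H$ has at least $\ell k/(30r)$ forbidden pairs.* If $\ell\le k/10$, then for each $x\in X$ at least $k/6-k/10=k/15$ vertices $y\notin X$ are not adjacent to $f(x)$. Each such pair $xy$ is forbidden.

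If $\ell>k/10$, consider the pairs inside $X$. Those that $f$ maps to edges form a $K_{r+1}$-free graph, so by Turán's theorem there are at most $(1-1/r)\ell^2/2$ of them. Those outside $P$ are swapped by $f$, so there are at most $\ell/2$ of them. All the others are forbidden, and they number at least $\ell^2/(2r)-\ell\ge\ell k/(30r)$.

*It is unlikely that at most one forbidden pair is an edge.* Form a graph on $P$ by joining each pair to its image under $f$, when that image is in $P$. No subgraph has more edges than vertices, so this graph is 3-colourable. Fix a 3-colouring that depends only on $f$.

Take one colour class, and reveal $H$ on all pairs outside it. This determines which pairs in the class are forbidden, while each pair in the class is still an edge independently with probability $p$. Suppose that at least $N=\ell k/(90r)$ of them are forbidden, and let $Z$ count the edges among these. Conditionally on what was revealed,
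$$\mathbb P(Z\le1)\le2\,\mathbb E\,2^{-Z}\le2(1-p/2)^N\le2e^{-pN/2}\le2k^{-3\ell}.$$

If $H$ is typical, some class has at least $N$ forbidden pairs. So the probability that $H$ is typical and $f$ breaks at most one edge is at most $6k^{-3\ell}$. At most $k^{2\ell}$ maps move exactly $\ell$ vertices, and $\sum_{\ell\ge1}6k^{-\ell}=o(1)$. ∎

**Proof of Theorem 1(b).** If $p\ge4/5$, Chernoff's inequality gives $\delta(H)>3k/4$ whp, and the dense case of Theorem 2 applies.

Otherwise $H$ is strongly rigid whp, by Lemma 5. Let $\lfloor k/2\rfloor\le s\le k$. If $G(s,p)$ is not 4-connected, then deleting some three vertices leaves a component with $j\le(s-3)/2$ vertices. This has probability at most
$$\sum_{j\ge1}k^{j+3}e^{-pj(s-3)/2}=o(1).$$
So whp $H$ and both halves of a fixed bisection are 4-connected, and the rigid case applies. ∎

**Proof of Theorem 1(a).** We first check that whp $H$ is edgeless or has an isolated edge. If $p\le k^{-8/5}$, the expected number of two-edge paths is at most $k^3p^2=o(1)$. Otherwise the number $Y$ of isolated edges satisfies
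$$\mathbb EY=\binom k2p(1-p)^{2k-4}\ge k^{2/5-o(1)},\qquad \mathbb E[Y(Y-1)]\le(\mathbb EY)^2(1-p)^{-4}.$$
So $Y>0$ whp, by Chebyshev's inequality.

If $H$ is edgeless, the process adds nothing. Suppose that $H$ has an isolated edge and that the first round adds something. The graph then contains a copy of $H$. Let $S$ consist of the $k-2$ vertices of this copy that are not on the isolated edge. After round two, the vertices outside $S$ form a clique of size at least $k+2$. Every pair is now disjoint from some $K_{k-2}$, so the graph is complete after round three. ∎

This completes the proof of the main theorem.

## 5. By-product: the constant $1+\varepsilon$

**Proposition 6.** *For each fixed $\varepsilon>0$, Theorem 1(b) holds for all $p\ge(1+\varepsilon)\log k/k$.*

*Proof.* We may assume that $p\le2700\log k/k$. The following standard properties hold whp.

- $H$ is 5-connected and contains a triangle (Erdős and Rényi; see [3]).
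- All degrees lie between $\eta\log k$ and $\log^2k$, for some $\eta=\eta(\varepsilon)>0$ (Chernoff's inequality).
- No independent set has $k/\sqrt{\log k}$ or more vertices (first moment).
- Any $s\le\log^3k$ vertices span fewer than $2s$ edges (first moment). Hence every such set is 4-colourable.

Take $U$ to be a triangle in Theorem 2. Then only strong rigidity remains to be proved.

Suppose that $H$ has these properties, and that $f$ moves $\ell\ge1$ vertices and breaks at most one edge. Use the set $P$ and its 3-colouring from Lemma 5. Call a pair in $P$ *allowed* if it is not forbidden. By the degree bound, at most $\ell(\ell+\log^2k)$ pairs are allowed.

The number of allowed pairs is also $o(k^2)$. To see this, call a fibre of $f$ *large* if it has at least $k/\log^3k$ elements. There are at most $\log^3k$ large fibres. Their union is therefore 4-colourable after deleting at most one edge, so it has $o(k)$ vertices. Moreover, each vertex forms an allowed pair with at most $\log^2k\cdot k/\log^3k=o(k)$ vertices in the other fibres.

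Combining the two bounds, at most $\theta\ell k$ pairs are allowed, where $\theta=\theta(k)\to0$. On the other hand, at least $\ell(\eta\log k-1)/2-1$ allowed pairs are edges. So some colour class contains at least $N=\lceil\eta\ell\log k/9\rceil$ allowed edges.

For a fixed $f$ and a fixed class, reveal the pairs outside the class as before. The probability that the class has at most $\theta\ell k$ allowed pairs, at least $N$ of which are edges, is at most
$$(e\theta\ell kp/N)^N=(o(1))^N\le k^{-3\ell}.$$
The union bound from Lemma 5 finishes the proof. ∎

## 6. By-product: the almost quadratic bounds

Lemmas 3 and 4 also give the second part of [6, Theorem 1.2], and [6, Theorem 1.4]. We keep the dilations and the vertex orderings of [6]. The linking lemmas are replaced by padding a word with fresh letters.

**Proposition 7.** *Let $k\ge5$. If $\delta(H)\ge k/2+1$, or if $H$ contains the square of a Hamilton cycle, then $M_H(n)\ge n^{2-O(1/\sqrt{\log n})}$.*

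*Proof.* **The structure of $H$.** The graph $H$ is 4-connected. In the first case, non-adjacent vertices have at least four common neighbours. In the second, after three vertices are deleted, one of the two arcs between any two remaining vertices has lost at most one vertex.

Each $F=H-g$ has an ordering $v_1,\dots,v_k$ in which $v_1v_2$ is an edge and every later vertex has two earlier neighbours. In the second case, follow the cycle, arranging that $g$ is $v_kv_1$ or $v_kv_2$ if it belongs to the squared cycle.

In the first case, start from an edge of $F$ and extend greedily. Suppose we get stuck at a set $S$ of size $s<k$. The ends of an edge of $F$ have degree sum greater than $k$, so $s\ge3$. Each outside vertex has at most one neighbour in $S$, so $k/2\le\delta(F)\le k-s$. Summing degrees over $S$ gives
$$s(k/2+1)-2\le s(s-1)+k-s.$$
This says $(s-2)(k/2+1-s)\le0$, contradicting $3\le s\le k/2$.

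**Behrend's construction [2].** Put $D=2k^2$ and let $q$ be a large prime. There is a set $A$ of $qe^{-O(\sqrt{\log q})}$ non-zero residues such that, for $x,y,z\in A$ and integers $|\alpha|,|\beta|,|\gamma|\le D$,
$$\alpha x+\beta y+\gamma z\equiv0\pmod q\ \text{ and }\ \alpha\beta\ne0\quad\Longrightarrow\quad x=y.\tag{3}$$

To construct it, let $d=\lfloor\sqrt{\log q}\rfloor$ and take $h$ maximal with $12D^2(Dh)^d\le q$. Consider the integers written with $d$ digits from $\{0,\dots,h-1\}$ in base $Dh$. Let $B$ consist of those with the most common sum of squared digits, and put $A=1+4DB$. Then $|A|\ge h^{d-2}/d=qe^{-O(\sqrt{\log q})}$.

The left side of the congruence in (3) has absolute value less than $q$, so it is zero. Reducing modulo $4D$ gives $\alpha+\beta+\gamma=0$, which settles the case $\gamma=0$. Otherwise the equation holds digit by digit for the corresponding elements of $B$, since there are no carries. One digit vector is then a proper convex combination of the other two. All three lie on a sphere, so they coincide.

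**A word.** For each $x\in A$ in turn, write the *run* $0,x,2x,\dots,(q-1)x$ of residues, followed by $2D$ *fresh* letters, each used only once in the whole word. Append fewer than $k$ further fresh letters to make the length $T(k-2)$ for an integer $T$, and read the word cyclically. It uses $O(q)$ different letters, and $T\ge q|A|/k$. It has two properties.

(W1) *Distinct positions within distance $2D$ carry different letters, and a pair of letters occurs within distance $D$ at most once.* The first assertion is immediate, and it implies the second for pairs containing a fresh letter. Two residues within distance $D$ lie in one run. By (3) with $\gamma=0$, their difference determines that run.

(W2) *If all three pairs from a set of three letters occur within distance $D/2$, then these occurrences use only three positions.* If the letters are residues, their differences sum to zero, so (3) puts all three occurrences in one run. If one letter is fresh, the two pairs containing it share its position. They give an occurrence of the third pair within distance $D$, and (W1) applies.

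**The graph.** Cover the positions by $T$ intervals of $k$ positions, with consecutive intervals overlapping in two positions. Let $C_t$ be the set of letters in the $t$-th interval, and let $e_t$ be the pair of letters in its overlap with the next. Let $\Gamma$ be the union of the complete graphs on the cells $C_t$. To form $G$, place on each $C_t$ a copy of $H$ containing $e_{t-1}$ and $e_t$, and then delete all the edges $e_t$.

By (W1), a pair lying in two cells is some $e_t$, and those cells are $C_t$ and $C_{t+1}$. In particular $G[C_t]$ has $e(H)-2$ edges. This gives (ii) and (iii) of Lemma 3.

For (i), let $F$ be a near-copy in $\Gamma$, ordered as above. Assign to $v_1,v_2$ the positions at which they occur in a common interval. Inductively, $v_j$ has two earlier neighbours whose assigned positions are within distance $k^2=D/2$. By (W2), $v_j$ occurs at a position within distance $k$ of both, and we assign it that position.

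All assigned positions are within distance $k^2$ of each other. So by (W1), the positions assigned to the ends of any edge of $F$ lie in a common interval. For large $q$, the intervals involved belong to a 2-row. As $F$ is 3-connected, Lemma 4 puts it in one cell.

The cells are cliques, so $\Gamma$ is stable. Lemma 3 gives at least $T/2-1\ge q^2e^{-O(\sqrt{\log q})}$ rounds on $O(q)$ vertices. Finally, choose a suitable $q=\Theta(n)$ by Bertrand's postulate and pad with isolated vertices. ∎

## References

1. J. Balogh, G. Kronenberg, A. Pokrovskiy and T. Szabó, *The maximum length of $K_r$-bootstrap percolation*, arXiv:1907.04559.
2. F. A. Behrend, *On sets of integers which contain no three terms in arithmetical progression*, Proc. Natl. Acad. Sci. USA 32 (1946), 331–332.
3. B. Bollobás, *Random Graphs*, 2nd ed., Cambridge University Press, 2001.
4. B. Bollobás, M. Przykucki, O. Riordan and J. Sahasrabudhe, *On the maximum running time in graph bootstrap percolation*, Electron. J. Combin. 24(2) (2017), P2.16.
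5. A. Bonato and P. Prałat, *The good, the bad, and the great: homomorphisms and cores of random graphs*, Discrete Math. 309 (2009), 5535–5539.
6. D. Fabian, P. Morris and T. Szabó, *Slow graph bootstrap percolation III: Chain constructions*, arXiv:2508.03835.
7. D. Fabian, P. Morris and T. Szabó, *Graph bootstrap percolation – a discovery of slowness*, arXiv:2602.12736.
8. J. H. Kim, B. Sudakov and V. H. Vu, *On the asymmetry of random regular graphs and random graphs*, Random Structures Algorithms 21 (2002), 216–224.
9. K. Matzke, *The saturation time of graph bootstrap percolation*, arXiv:1510.06156.
10. J. Wang, *Homomorphic-core phase transition threshold in Erdős–Rényi random graphs*, arXiv:2608.24520.
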